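\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newcommand{\CH}[1]{CH(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem*}{Problem}

\title{A Short Proof for Plane Bichromatic Trees of Low Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set $R$ of red points and a set $B$ of blue points in general position in the plane, with $1\leqslant|B|\leqslant|R|$. Biniaz, Bose, Maheshwari, and Smid proved that these points are spanned by a non-crossing tree whose edges join red points to blue points and whose degrees are at most $\max\left\{3,\left\lceil\frac{|R|-1}{|B|}\right\rceil+1\right\}$, and that this bound is optimal. We give a short, self-contained proof. One splitting lemma handles $|R|=|B|$, and all other cases reduce to this one by replacing each blue point with nearby copies. The proof also shows that the blue degrees can be prescribed freely, provided that they are at least two and have the correct sum, while the red degrees stay at most three.
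\end{abstract}

\section{Introduction}
\label{introduction-section}

Throughout, $R$ and $B$ are disjoint, non-empty, finite sets of {\em red} and {\em blue} points in the plane, and $R\cup B$ is in {\em general position}: no line contains three of its points. A {\em bichromatic tree} on $R\cup B$ is a tree with this vertex set in which every edge is a straight-line segment with one red and one blue endpoint. Two segments {\em cross} if some point is interior to both, and a tree is {\em plane} if no two of its edges cross. The following problem goes back to Abellanas et al.~\cite{Abellanas1999}.

\begin{problem*}
For $|B|\leqslant|R|$, how small can the maximum degree of a plane bichromatic tree on $R\cup B$ be made?
\end{problem*}

Counting gives a lower bound. Each of the $|R|+|B|-1$ edges has exactly one blue endpoint, so some blue point has degree at least $\delta+1$, where
\[
\delta=\left\lceil\frac{|R|-1}{|B|}\right\rceil .
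\]
With $k=\lceil|R|/|B|\rceil$, Kaneko~\cite{Kaneko1998} conjectured that maximum degree $k+2$ is always achievable, and that $k+1$ is achievable when $k\geqslant 2$.

\subsection{Previous Work}
\label{previous-work-section}

Abellanas et al.~\cite{Abellanas1999} obtained maximum degree $O(k+\log|B|)$. Kaneko~\cite{Kaneko1998} obtained $3k$, and in particular $3$ when $|R|=|B|$. Kano, Suzuki, and Uno~\cite{Kano2014} extended the latter result to more colors.

Biniaz, Bose, Maheshwari, and Smid~\cite{Biniaz2018} settled both conjectures by proving the optimal bound $\max\{3,\delta+1\}$; we know of no other proof of this bound. They first treat $|R|=k|B|$, with $k\geqslant 2$, by two mutually recursive procedures. To reach other sizes they add dummy red points, and a second case analysis moves or deletes these points during the recursion so that they do not become internal vertices. The case $|R|=k|B|+1$ takes a further lemma, and the case $|R|=|B|$ is quoted from~\cite{Kaneko1998}.

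Trees with prescribed degrees have also been studied. Tamura and Tamura~\cite{Tamura1992} showed that, for uncolored points, every assignment of positive degrees with the correct sum is realized by a plane tree. Kano, Noguchi, and Orden~\cite{Kano2018} considered plane trees with prescribed degrees whose leaves form one color class; their trees need not be bichromatic.

\subsection{Our Results}
\label{our-results-section}

We give a new proof of the main theorem of~\cite{Biniaz2018}.

\begin{theorem}[Biniaz et al.~\cite{Biniaz2018}]
\label{main-thr}
If $|B|\leqslant|R|$, then $R\cup B$ has a plane bichromatic tree of maximum degree at most $\max\{3,\delta+1\}$. This bound is best possible.
\end{theorem}

In Section~\ref{balanced-section} we show that for $|R|=|B|$ there is a tree in which the red degrees are at most three and the blue degrees are at most {\em two}. Once this tree is rooted, every blue point has exactly one child. In Section~\ref{prescribed-section} we exploit this: a blue point that should have $j$ children is replaced by $j$ nearby copies, which are merged afterwards. Merging blue points does not raise any red degree, so the recursion never has to know about the copies or about the ratio $|R|/|B|$. Theorem~\ref{main-thr} follows in Section~\ref{main-section}. Apart from basic convexity, we use only the fact that non-crossing segments spanned by a point set can be extended to a triangulation of that set.

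Several ideas come from earlier work. The radial sweeps in Lemma~\ref{split-lemma}, and the exchange of two red points in its second case, are adapted from the procedures \textsf{proc1} and \textsf{proc2} of~\cite{Biniaz2018}. That paper also duplicates and merges points, but red ones, for which merging can produce degree five. Induction with a prescribed hull vertex as a leaf appears in~\cite{Kano2014}. What we add is the reduction by blue copies, together with the form of the balanced case that it needs, and a walk in a triangulation, in the style of the path-following proof of Sperner's lemma, that replaces the case analysis of tangent lines in~\cite{Biniaz2018}.

\section{Plane Bichromatic $3$-trees}
\label{balanced-section}

Call a set of points {\em balanced} if it contains equally many red and blue points; the empty set is balanced. We write $\CH{P}$ for the convex hull of $P$. This section proves the following theorem.

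\begin{theorem}
\label{balanced-thr}
Let $P$ be a balanced set in general position, and let $b$ be a blue vertex of $\CH{P}$. Then $P$ has a plane bichromatic tree in which $b$ has degree $1$, every other blue point has degree $2$, and every red point has degree at most $3$.
\end{theorem}

We write $(p,q)$ for the segment and $\ell(p,q)$ for the line determined by $p$ and $q$. Let $Q\cup\{p\}$ be in general position, with $p$ outside $\CH{Q}$. Then $Q$ lies in a cone with apex $p$ and angle less than $\pi$, and the {\em radial ordering} of $Q$ around $p$ lists the points clockwise within this cone. We say that $p$ {\em sees} a point $q\in Q$ if $(p,q)$ meets $\CH{Q}$ only in $q$. Every point seen by $p$ is a vertex of $\CH{Q}$, and $p$ sees the first and the last point of the radial ordering.

The next lemma is the whole induction step.

\begin{lemma}
\label{split-lemma}
Let $P$ and $b$ be as in Theorem~\ref{balanced-thr}. There are a red point $v\in P$, a partition of $P-\{b,v\}$ into two balanced sets $P_1$ and $P_2$, and a blue vertex $b_i$ of $\CH{P_i}$ for each non-empty $P_i$, such that
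\begin{enumerate}[label={\rm(\roman*)},nosep]
\item $\CH{P_1}$ and $\CH{P_2}$ are disjoint, and
\item neither $(v,b)$ nor any $(v,b_i)$ crosses a segment that joins two points of $P_1$ or two points of~$P_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=P-\{b\}$. This set has one more red point than it has blue points.

\medskip
\noindent{\bf Case 1:} {\em $b$ sees a red point $v$ of $Q$.}
Let $q_1,\dots,q_m$ be the radial ordering of the balanced set $Q-\{v\}$ around $v$, where possibly $m=0$. Let $j$ be the largest index such that $\{q_1,\dots,q_j\}$ is balanced and $q_j$ is blue, and let $j=0$ if there is no such index. If $j<m$, then $q_{j+1}$ is blue, since otherwise the next balanced prefix would end in a blue point. Take
\[
P_1=\{q_1,\dots,q_j\},\qquad P_2=\{q_{j+1},\dots,q_m\},
\]
with $b_1=q_j$ and $b_2=q_{j+1}$ when these points exist. The two sets lie in convex cones that share only their apex $v$, which is in neither hull. The segment $(v,b_i)$ lies on the boundary of the cone of $P_i$, and $(v,b)$ meets $\CH{Q}$ only in $v$. This gives (i) and (ii).

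\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85,
  bp/.style={circle,fill=blue,inner sep=1.8pt},
  rp/.style={circle,draw=red,thick,fill=white,inner sep=1.7pt}]
\coordinate (b)  at (0,-1.2);
\coordinate (r)  at (0,4);
\coordinate (x)  at (-3,0.3);
\coordinate (b1) at (-1.7,1.0);
\coordinate (v)  at (-0.7,2.2);
\coordinate (u1) at (-2.2,3.6);
\coordinate (y)  at (3,0.3);
\coordinate (b2) at (1.3,1.5);
\coordinate (w)  at (0.45,2.9);
\coordinate (u2) at (2.2,3.6);
\filldraw[fill=black!10] (x)--(b1)--(v)--(r)--(u1)--cycle;
\filldraw[fill=black!10] (y)--(b2)--(w)--(r)--(u2)--cycle;
\fill[yellow!35] (b1)--(b2)--(v)--cycle;
\draw[gray] (x)--(y) (b1)--(y) (b1)--(b2) (v)--(w);
\draw[dashed] (b)--(r);
\draw[very thick] (b)--(v) (b1)--(v) (b2)--(v);
\foreach \p in {b,x,y,b1,b2} {\node[bp] at (\p) {};}
\foreach \p in {r,v,w,u1,u2} {\node[rp] at (\p) {};}
\node[right=2pt] at (b) {$b$};
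\node[above=2pt] at (r) {$r$};
\node[above left] at (v) {$v$};
\node[above left] at (b1) {$b_1$};
\node[above right] at (b2) {$b_2$};
\node at (-1.6,2.9) {$K_1$};
\node at (1.6,2.9) {$K_2$};
\node at (-0.9,1.45) {$\Delta$};
\end{tikzpicture}
\caption{Case 2 of Lemma~\ref{split-lemma}. Filled points are blue and hollow points are red. The walk follows the dashed segment, and the three bold segments become edges of the tree.}
\label{walk-fig}
\end{figure}

\medskip
\noindent{\bf Case 2:} {\em $b$ sees only blue points of $Q$.}
In the radial ordering of $Q$ around $b$, let $r$ be the last point of the shortest prefix that has a red majority. Then $r$ is red, and the sets $Q_1$ and $Q_2$ of points before and after $r$ are balanced. Both are non-empty, because the ordering begins and ends with blue points. They lie on opposite sides of $\ell(b,r)$, so the polygons $K_i=\CH{Q_i\cup\{r\}}$, for $i=1,2$, meet only in $r$. Extend the edges of $K_1$ and $K_2$ to a triangulation of $Q$; see Figure~\ref{walk-fig}.

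Walk along $(b,r)$ from $b$ to $r$. Since $b$ does not see $r$, the walk enters $\CH{Q}$ by crossing a hull edge. Both endpoints of that edge are seen by $b$, so they are blue. Let $(b_1,b_2)$, with $b_i\in Q_i$, be the {\em last} crossed edge that has two blue endpoints. Let $\Delta$ be the triangle that the walk enters through this edge, and let $v$ be the third vertex of $\Delta$. The walk either ends at $v=r$, or leaves $\Delta$ by crossing $(v,b_1)$ or $(v,b_2)$. In both cases $v$ is red. By symmetry assume that $v\in Q_1\cup\{r\}$, and take the balanced sets
\[
P_1=(Q_1\cup\{r\})-\{v\},\qquad P_2=Q_2 .
\]
Since $\CH{P_1}\subseteq K_1$ and $\CH{P_2}\subseteq K_2-\{r\}$, property (i) holds.

The triangle $\Delta$ has vertices on both sides of $\ell(b,r)$, so it is contained in neither $K_1$ nor $K_2$. These polygons are unions of triangles of the triangulation, and therefore miss the interior of $\Delta$. It follows that $b_i$ is a vertex of $K_i$, hence of $\CH{P_i}$, and that no segment in $K_1$ or $K_2$ crosses the sides $(v,b_1)$ and $(v,b_2)$ of $\Delta$.

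It remains to check $(v,b)$. This segment misses $\CH{P_2}$, which is strictly on the other side of $\ell(b,r)$. The convex polygons $K_1$ and $\Delta$ have disjoint interiors and share the segment $(v,b_1)$, so $\ell(v,b_1)$ separates them. Since $r\in K_1$ and $(b,r)$ passes through the interior of $\Delta$, the point $b$ is strictly on the same side of $\ell(v,b_1)$ as $\Delta$. Thus $(v,b)$ meets $K_1$ only in $v$, and (ii) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{balanced-thr}}

We use induction on $|P|$. Apply Lemma~\ref{split-lemma} and start with the edge $(v,b)$; if $|P|=2$, this edge is the tree. For each non-empty $P_i$, add the tree that the induction hypothesis provides for $P_i$ and $b_i$, together with the edge $(v,b_i)$. The result is a bichromatic tree on $P$, and it is plane by (i) and (ii). The point $b$ has degree $1$, each $b_i$ now has degree $2$, the point $v$ has degree at most $3$, and all other points keep their degrees.\qed

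\section{Plane Bichromatic Trees with Prescribed Blue Degrees}
\label{prescribed-section}

In this section we pass from balanced sets to sets with more red than blue points.

\begin{theorem}
\label{prescribed-thr}
For each $b\in B$ let $c(b)$ be a positive integer, and assume that $\sum_{b\in B}c(b)=|R|-1$. Then $R\cup B$ has a plane bichromatic tree in which each blue point $b$ has degree $c(b)+1$ and each red point has degree at most $3$.
\end{theorem}

\begin{proof}
Choose $\epsilon>0$ so small that any two crossing segments spanned by $R\cup B$ still cross when their endpoints are moved by less than $\epsilon$. Replace each $b\in B$ by $c(b)$ blue {\em copies} at distance less than $\epsilon$ from $b$, and add one more blue point $b^*$ outside the convex hull of all these red and blue points, keeping general position. The new set is balanced. Apply Theorem~\ref{balanced-thr} to it and to $b^*$, delete the leaf $b^*$, and root the remaining tree $T'$ at a red point $r^*$. Every copy has degree $2$ in $T'$, so it has one parent and exactly one child.

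Define a graph $T$ on $R\cup B$ as follows. For each $b\in B$, pick a copy $b'$ of minimum depth in $T'$, and join $b$ to the parent of $b'$ and to the children of all $c(b)$ copies of $b$. Give $b$ the depth of $b'$, and let the red points keep their depths. Then every vertex other than $r^*$ has exactly one neighbor of smaller depth, and every edge joins vertices of different depths. Hence $T$ is a bichromatic tree, and $b$ has degree $c(b)+1$ in it.

Each edge of $T$ is obtained from an edge of $T'$ by keeping the red endpoint and moving the blue endpoint by less than $\epsilon$. So no red degree has increased. Moreover, two crossing edges of $T$ would come from two crossing edges of $T'$, so $T$ is plane.
\end{proof}

\section{Proof of Theorem~\ref{main-thr}}
\label{main-section}

\noindent{\bf The upper bound.}
If $|R|=|B|$, exchange the colors if necessary so that the convex hull has a blue vertex. Theorem~\ref{balanced-thr} then gives maximum degree at most $3$. If $|R|>|B|$, then $|B|\leqslant|R|-1\leqslant\delta|B|$, so we can choose integers $c(b)\in\{1,\dots,\delta\}$ with sum $|R|-1$. Theorem~\ref{prescribed-thr} then gives blue degrees at most $\delta+1$ and red degrees at most $3$.

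\medskip
\noindent{\bf Optimality.}
If $|R|\geqslant|B|+2$, the bound equals $\delta+1$, and the count in Section~\ref{introduction-section} shows that no point set does better. If $|R|\in\{|B|,|B|+1\}$, the bound equals $3$. Point sets without a plane bichromatic spanning path are known~\cite{Abellanas1999}; for completeness we verify an example for every $|B|\geqslant 8$.

Place the points in convex position, in four runs of $2$ red, $4$ blue, $|R|-2$ red, and $|B|-4$ blue points. Every run has at least two points, and neighboring runs differ in size by at least two. Suppose there is a plane bichromatic spanning path. Each initial part of it occupies consecutive hull vertices, since otherwise some edge would have unvisited points on both sides and would be crossed later. In particular the first edge joins two neighboring runs $X$ and $Y$, say with $|Y|\geqslant|X|+2$. Let $X,Y,X',Y'$ be the runs in cyclic order, and consider the part of the path before its first visit to $X'$. It has at most $|X|$ points of the color of $X$, hence at most $|X|+1$ points of the other color, so it does not cover $Y$. To reach $X'$, it must therefore visit all of $X$ and after that all of $Y'$. But then no point of the color of $X$ is available between two visits to $Y'$, a contradiction.\qed

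\section{Conclusion}
\label{conclusion-section}

We have reduced the optimal degree bound of Biniaz et al., and with it both conjectures of Kaneko, to a single lemma on balanced point sets. Along the way we obtained Theorem~\ref{prescribed-thr}, a bichromatic counterpart of the theorem of Tamura and Tamura. Its bound of three on the red degrees cannot be lowered, as the example above with $|R|=|B|+1$ shows. The proof is constructive, but we have not tried to match the $O(n\cdot\mathrm{polylog}(n))$ running time, for $n$ points, that is stated in~\cite{Biniaz2018}.

\end{document}
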